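\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\tT}{\widetilde T}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\sn}[1]{\|#1\|_{1/2}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title{Probability distributions for the conformal stress tensor:\\ the exact class of sampling functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fewster and Hollands expressed the vacuum distribution of a smoothly averaged stress tensor in two-dimensional conformal field theory through a family of conformal weldings. We determine exactly which averages, smooth or not, have a probability distribution. A sampling function, a priori any real Schwartz distribution on the circle, admits smooth approximations with a limiting law if and only if it generates a flow of Weil--Petersson homeomorphisms. In that case there is a canonical law, whose characteristic function at a given argument is computed from one welding in every finite energy state. Other approximations can only add independent noise. On the way we prove, for all unitary central charges and weights, that the stress tensor is essentially self-adjoint for all real sampling functions in $H^{3/2}$, and that the representation of the diffeomorphism group extends to the Weil--Petersson group. Both conditions are optimal.
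\end{abstract}

\noindent{\small Keywords: conformal field theory, conformal welding, probability distributions, quantum energy inequalities, Weil--Petersson class.}

\section{Introduction}

A quantum observable has a probability distribution in a given state only once it has been specified as a self-adjoint operator. For a quantum field this requires averaging against a sampling function, and the fluctuations grow as that function is made rougher. One may therefore ask what the distribution is, and also for which sampling functions there is one at all.

We consider these questions for a chiral component of the stress tensor in a two-dimensional conformal field theory (CFT) of central charge $c>0$. On the compactified light ray, its average against a real function $f(\theta)=\sum\hat f_ne^{in\theta}$ is
\begin{equation}\label{Tf}
T(f)=\sum_{n\in\ZZ}\hat f_nL_n .
\end{equation}
Fewster, Ford and Roman \cite{FFR} found the vacuum distribution for Gaussian averaging on the light ray. Fewster and Hollands \cite[Theorem 1]{FH} then treated smooth $f$ in general. They wrote the logarithm of $\ip{\Omega}{e^{itT(f)}\Omega}$ as an integral, over $0\le s\le t$, involving the Schwarzian derivatives of the maps that weld two discs along the flow $\rho_s$ of $f$. They also treated highest weight and KMS states. Gaw\c edzki and Koz\l owski \cite{GK} adapted the method to Gibbs states. Anthony and Fewster \cite{AF} found more examples, and also considered sampling functions of limited smoothness.

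For non-smooth $f$, the best general results of which we know are these. Carpi and Weiner \cite{CW} proved that $T(f)$ is essentially self-adjoint if $\sum|n|^{3/2}|\hat f_n|<\infty$, which on the Sobolev scale requires $f\in H^s$ with $s>2$. Carpi, Del Vecchio, Iovieno and Tanimoto \cite{CDIT} extended the positive energy representations of the diffeomorphism group to $H^s$ diffeomorphisms with $s>3$. The range $s>2$ was reached in \cite{DIT} for certain Fock space representations, and was left open in \cite{CDIT} for general $c$.

We obtain the sharp form of each of these statements. The work has two parts.

\subsection{Part 1}

Starting from the idea of \cite{FH}, we express every finite energy matrix element of the unitary $U(\rho)$ implementing a diffeomorphism $\rho$ through the welding along $\rho$ alone. No Schwarzian derivative remains in the result, which makes sense whenever $\rho$ is absolutely continuous and $\log\rho'\in H^{1/2}$. By a theorem of Shen \cite{Shen}, these are the Weil--Petersson homeomorphisms studied by Takhtajan and Teo \cite{TT}. We deduce that $U$ extends continuously to this group, and that $U(\rho_n)$ tends weakly to zero when $\rho_n$ approaches any other homeomorphism (Theorem~\ref{t1}).

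The closest earlier work concerns the free boson. There, implementability of Weil--Petersson maps follows from Shale's criterion \cite{Shale} and the Hilbert--Schmidt properties proved in \cite{TT}; see also \cite{FVW}. Alekseev, Shatashvili and Takhtajan \cite{AST} related welding, the Bott cocycle and the action functional of \cite{TT} on Fock space. Factorization by welding also underlies Neretin's semigroup \cite{Neretin}, and related welding actions occur in physics \cite{ALM}. Our formula for \emph{smooth} $\rho$ should be seen as a relative of these identities. What is new in Part 1 is the extension, and its optimality, for all unitary $(c,h)$.

\subsection{Part 2}

The series \eqref{Tf} converges on the vacuum precisely when $f\in H^{3/2}$. Using a quantum energy inequality (QEI), we show that this necessary condition already implies essential self-adjointness (Theorem~\ref{t2}). This accounts for all averages whose formal variance is finite.

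A probability distribution need not have a variance, however. So let $f$ be any real Schwartz distribution, let smooth real $f_n$ converge to it, and ask whether the laws of $T(f_n)-b_n$ can converge for some constants $b_n$. Our main result, Theorem~\ref{t3}, says that they can if and only if
\begin{equation}\label{class}
f=\frac{g\circ\sigma}{\sigma'},\qquad g\in H^{3/2},\quad \sigma\text{ a Weil--Petersson homeomorphism}.
\end{equation}
These $f$ are exactly the generators of Weil--Petersson flows. For each of them we construct a self-adjoint operator, unique up to an additive constant, and compute its characteristic functions. For every other $f$, the probability of any window of fixed width tends to zero, in every state and for every approximation. The class \eqref{class} contains all $f\ge0$ with $\sqrt f\in H^1$, that is, all those with a finite QEI bound.

\medskip\noindent
Section~\ref{s2} fixes notation and lists the results we take from the literature. Parts 1 and 2 occupy Sections~\ref{s3} and~\ref{s4}. Some estimates on the Weil--Petersson group are proved in an appendix.

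\section{Notation and background}\label{s2}

Functions on the circle are regarded as $2\pi$-periodic functions of $\theta$, and $\int$ without limits is taken over a period. The space $H^s$ is defined by $\sum(1+n^2)^s|\hat u_n|^2<\infty$. We use the seminorm and bilinear form
\[
\sn u^2=\sum|n||\hat u_n|^2,\qquad \omega(u,v)=\int uv'\,\dd\theta,\qquad |\omega(u,v)|\le2\pi\sn u\sn v .
\]
The form $\omega$ extends continuously to $H^{1/2}$. It is antisymmetric and invariant under reparametrization, and it vanishes if $u,v$ both have only non-negative, or both only non-positive, Fourier modes.

Let $\Homeo$ be the group of increasing homeomorphisms of $\RR$ with $\rho(\theta+2\pi)=\rho(\theta)+2\pi$, with the uniform topology. A \emph{flow} is a continuous one-parameter subgroup of $\Homeo$. Let $G^\infty$ be the subgroup of smooth diffeomorphisms, and put
\[
G=\{\rho\in\Homeo:\ \rho\text{ absolutely continuous},\ \ell_\rho:=\log\rho'\in H^{1/2}\}.
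\]
This is the universal cover of the Weil--Petersson group. We give it the metric $\sup|\rho-\sigma|+\sn{\ell_\rho-\ell_\sigma}$. The chain rule reads
\begin{equation}\label{chain}
\ell_{\rho\sigma}=\ell_\rho\circ\sigma+\ell_\sigma,\qquad \ell_{\rho^{-1}}=-\ell_\rho\circ\rho^{-1}.
\end{equation}

\paragraph{The representation.}
The operators $L_n$ obey $L_n^*=L_{-n}$ and
\[
[L_n,L_m]=(n-m)L_{n+m}+\tfrac c{12}(n^3-n)\delta_{n,-m}.
\]
The Hilbert space $\cH$ is a direct sum of irreducible unitary highest weight representations with a common $c>0$. Their normalized highest weight vectors are written $|h\rangle$, and one of them is the vacuum $\Omega$, with $h=0$. Finite energy vectors are finite sums of $L_0$-eigenvectors from the summands. Set $\tT(f)=T(f)-c\hat f_0/24$.

By \cite{GW,TL,FH05} there is a strongly continuous unitary multiplier representation $U$ of $G^\infty$, irreducible on each summand, with
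\begin{align}
U(\rho)U(\sigma)&=\exp\Big(-\frac{ic}{48\pi}\omega(\ell_{\rho\sigma},\ell_\sigma)\Big)U(\rho\sigma),\label{bott}\\
U(\rho)\tT(X)U(\rho)^*&=\tT(\rho_*X)-\frac c{24\pi}\int X\,S\rho\,\dd\theta .\label{cov}
\end{align}
Here $X$ is a smooth complex function, $\rho_*X=(\rho'X)\circ\rho^{-1}$, and $S$ is the Schwarzian derivative in $\theta$.\footnote{The operators of \cite{FH05}, where the variable $z=e^{i\theta}$ is used, are ours multiplied by $\exp(\frac{ic}{48\pi}\int(\rho(\theta)-\theta)\dd\theta)$.} Equation \eqref{cov} holds on the invariant domain $\bigcap_k\mathcal D(L_0^k)$. On that domain $U$ is differentiable, with derivative $i\tT$ at the identity. By irreducibility, the vectors $U(\sigma)|h\rangle$ span a dense subspace of $\cH$.

For a path $\rho_t$ we write $\ell_t=\ell_{\rho_t}$. If the path is smooth and $\dot\rho_t=f_t\circ\rho_t$, then $\dot\ell_t=f_t'\circ\rho_t$, and \eqref{bott} gives
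\begin{equation}\label{dU}
\frac{\dd}{\dd t}U(\rho_t)=i\Big(\tT(f_t)+\frac c{48\pi}\omega(\dot\ell_t,\ell_t)\Big)U(\rho_t).
\end{equation}
In particular, the flow of a smooth real $f$ satisfies
\begin{gather}
e^{itT(f)}=e^{-ic\beta(t)/48\pi}\,U(\rho_t),\label{expT}\\
\beta(t)=\int_0^t\omega(f'\circ\rho_s,\ell_s)\,\dd s-t\int f\,\dd\theta .\label{beta}
\end{gather}
We shall need the circle version of the QEI of \cite{FH05}: for smooth $F>0$,
\begin{equation}\label{qei}
T(F)\ge-\frac c{48\pi}\int\frac{F'^2}F\,\dd\theta .
\end{equation}
To see this, let $a\le\hat F_0$ be the harmonic mean of $F$ and take $\rho'=a/F$ in \eqref{cov}. Then $T(F)$ is unitarily equivalent to $aL_0+\frac c{24}(\hat F_0-a)$ plus the right side of \eqref{qei}.

\paragraph{Welding.}
We call $\rho\in\Homeo$ \emph{$K$-quasisymmetric} if the circle map it covers has a $K$-quasiconformal extension to the disc. The following facts are classical.
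\begin{itemize}
\item[(Q1)] \cite{BA,NS} If the images under $\rho$ of adjacent intervals of equal length have length ratio at most $C$, then $\rho$ is $K(C)$-quasisymmetric. The same holds if $\rho\in G^\infty$ and $\sn{u\circ\rho}\le C\sn u$ for all smooth real $u$. Conversely, $K$-quasisymmetry implies $\sn{u\circ\rho}^2\le K\sn u^2$.
\item[(Q2)] \cite{Lehto} The $K$-quasisymmetric maps form a closed subset of $\Homeo$. Those that move each of $0,2\pi/3,4\pi/3$ by at most $1$ form a compact subset.
\item[(Q3)] \cite{Lehto} For quasisymmetric $\rho$ there are unique conformal maps $w^\pm$ of the inside and outside of the unit circle onto the two sides of a quasicircle, with
\[
w^+(e^{i\theta})=w^-(e^{i\rho(\theta)}),\qquad w^+(0)=0,\qquad w^-(z)=z+O(1)\text{ at }\infty .
\]
For fixed $K$ they depend continuously on $\rho\in\Homeo$, uniformly up to the boundary.
\item[(Q4)] \cite{Kirillov,SM} If $\rho\in G^\infty$, the maps $w^\pm$ are smooth up to the boundary with non-vanishing derivative, and they depend smoothly on $\rho$.
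\end{itemize}
We write $w^\pm(e^{i\theta})=e^{iW^\pm(\theta)}$, with $W^\pm$ holomorphic in the upper and lower half plane respectively. The branches, and a complex number $\tau=\tau(\rho)$, are fixed by
\begin{equation}\label{weld}
W^+=W^-\circ\rho\ \text{ on }\RR,\qquad W^--\theta\to0\ \text{ at }-i\infty,\qquad W^+-\theta\to\tau\ \text{ at }+i\infty .
\end{equation}
Thus $(w^+)'(0)=e^{i\tau}$, and the area theorem gives $\im\tau\ge0$. Finally let $a^\pm=\log(W^\pm)'$, vanishing at $\pm i\infty$. The functions $a^+$ and $SW^+$ have only positive Fourier modes, while $a^-$ and $SW^-$ have only negative ones.

That $G$ is a topological group is known \cite{TT,Shen}. We need the following more detailed statement, which is proved in the appendix.

\begin{lemma}\label{lG}
Let $\rho_n\in G$ with $\sn{\ell_{\rho_n}}\le R$.
\begin{itemize}
\item[(i)] The $\rho_n$ are $K(R)$-quasisymmetric. The norms of $(\rho_n')^{\pm1}$ in each $L^p$, $p<\infty$, and of $u\mapsto u\circ\rho_n$ on $H^{1/2}$, are bounded in terms of $R$.
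\item[(ii)] If $\rho_n\to\rho$ uniformly, then $\rho\in G$ and $\ell_{\rho_n}\to\ell_\rho$ weakly in $H^{1/2}$. Moreover $(\rho_n')^{\pm1}\to(\rho')^{\pm1}$ in each $L^p$, $p<\infty$, and $u\circ\rho_n\to u\circ\rho$ in $H^{1/2}$ for all $u\in H^{1/2}$.
\item[(iii)] $G$ is a topological group in which $G^\infty$ is dense. Bounds on $\sn{\ell_\rho}$ and $\sn{\ell_\sigma}$ imply bounds on $\sn{\ell_{\rho\sigma}}$ and $\sn{\ell_{\rho^{-1}}}$.
\end{itemize}
\end{lemma}

\section{Part 1: Matrix elements from a single welding}\label{s3}

\subsection{Smooth diffeomorphisms}

Let $\rho\in G^\infty$ and put $T^\pm(X)=\tT(X)+\frac c{24\pi}\int X\,SW^\pm\dd\theta$. Since $SW^+=\rho'^2\,(SW^-)\circ\rho+S\rho$, the transformation law \eqref{cov} becomes
\begin{equation}\label{ward}
U(\rho)\,T^+(X)=T^-(\rho_*X)\,U(\rho).
\end{equation}
This is an operator form of the jump condition used in \cite{FH}.

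Join $\id$ to $\rho$ by the straight path, and write $\dot\rho=f\circ\rho$, suppressing the parameter. Differentiating \eqref{weld} shows that $v^\pm=\dot W^\pm/(W^\pm)'$ satisfy $f=\rho_*v^+-v^-$. Now $v^+-\dot\tau$ has only positive modes and $v^-$ only negative ones. Therefore
\[
T^+(v^+)|h\rangle=(h-\tfrac c{24})\dot\tau\,|h\rangle,\qquad \langle h|\,T^-(v^-)=0 .
\]
For $M=\langle h|U(\rho)|h\rangle$, equation \eqref{ward} gives $\langle h|T^-(f)U(\rho)|h\rangle=(h-\frac c{24})\dot\tau M$. By \eqref{dU},
\begin{equation}\label{Mdot}
\dot M=i\Big[\big(h-\tfrac c{24}\big)\dot\tau-\frac c{48\pi}\Big(2\int f\,SW^-\dd\theta-\omega(\dot\ell,\ell)\Big)\Big]M .
\end{equation}

The term in large parentheses is the derivative of $J=\omega(a^+,\ell)$. Indeed, up to a constant we have
\begin{equation}\label{al}
a^+=a^-\circ\rho+\ell ,
\end{equation}
and so $\dot a^++\dot\ell=(\dot a^-+f(a^-)'+2f')\circ\rho$. Using $\omega(\dot a^\pm,a^\pm)=0$, we find
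\begin{align*}
\dot J+\omega(\dot\ell,\ell)&=-\omega(\dot a^++\dot\ell,\,a^-\circ\rho)
=-\int\big(f(a^-)'+2f'\big)(a^-)'\,\dd\theta\\
&=2\int f\Big((a^-)''-\tfrac12\big((a^-)'\big)^2\Big)\dd\theta=2\int f\,SW^-\dd\theta .
\end{align*}
Equation \eqref{Mdot} can now be integrated:
\begin{equation}\label{M}
\langle h|U(\rho)|h\rangle=M_h(\rho):=\exp\Big(i\big(h-\tfrac c{24}\big)\tau-\frac{ic}{48\pi}\omega(a^+,\ell_\rho)\Big).
\end{equation}

The other matrix elements follow by recursion. For $k\ne0$ let $X_k^\pm=e^{ikW^\pm}/(W^\pm)'$, so that $\rho_*X_k^+=X_k^-$. The lowest mode of $X_k^+$ is $e^{ik\tau}e^{ik\theta}$, and the highest mode of $X_k^-$ is $e^{ik\theta}$. Let $u,v$ be vectors of levels $m,m'$ in the summand generated by $|h\rangle$. Both sides of
\[
\ip v{U(\rho)T^+(X_k^+)u}=\ip{T^-(X_k^-)^*v}{U(\rho)u}
\]
are then finite sums of matrix elements of $U(\rho)$. Only one term has total level $m+m'+|k|$: it is $\ip{L_{-k}v}{U(\rho)u}$ if $k>0$, and $e^{ik\tau}\ip v{U(\rho)L_ku}$ if $k<0$. All others have smaller total level. Induction gives, for all finite energy $u,v$ in the summand,
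\begin{equation}\label{P}
\ip v{U(\rho)u}=P_{v,u}(\rho)\,M_h(\rho),
\end{equation}
where $P_{v,u}$ is a polynomial in $e^{\pm i\tau}$ and finitely many expansion coefficients of $w^\pm$ at $0$ and $\infty$.

\subsection{The energy of a diffeomorphism}

Since $\ell$ is real, \eqref{al} gives
\[
\im J=\omega(\im a^+,\re a^+)-\omega(\im a^-,\re a^-)=-\pi\big(\sn{a^+}^2+\sn{a^-}^2\big).
\]
Comparing with $|J|\le2\pi\sn{a^+}\sn\ell$, we get
\begin{equation}\label{abound}
\sn{a^+}^2+\sn{a^-}^2\le4\sn{\ell_\rho}^2 .
\end{equation}
We also obtain
\begin{equation}\label{mod}
|M_h(\rho)|=e^{-h\im\tau}\,e^{-c\cE(\rho)/48},\qquad \cE(\rho):=\sn{a^+}^2+\sn{a^-}^2-2\im\tau .
\end{equation}
The case $h=0$ shows that $\cE\ge0$, that $\cE(\rho^{-1})=\cE(\rho)$, and that $\cE$ is unchanged by composition with M\"obius maps on either side. We call $\cE$ the energy. It is the universal Liouville action, or Loewner energy, in logarithmic coordinates \cite{TT,Wang,VW}, although we shall not use this identification. Part (i) of the next lemma is known for the Loewner energy \cite{RW,TT}; we give a short proof by comparing probability distributions.

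\begin{lemma}\label{lE}
Let $\mathcal F,\mathcal F'\subset G^\infty$ be families of bounded energy.
\begin{itemize}
\item[(i)] The members of $\mathcal F$ are $K$-quasisymmetric for a common $K$.
\item[(ii)] If $\mathcal F$ is relatively compact in $\Homeo$, then $\sn{\ell_\rho}$ is bounded on $\mathcal F$.
\item[(iii)] The family of products $\mathcal F\mathcal F'$ has bounded energy.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The energy does not depend on the representation, so we may use the Fock space of the free current $j$, where $c=1$ and $U(\rho)^*j(u)U(\rho)=j(u\circ\rho)$ \cite{Segal}. For smooth real non-constant $u$, the laws of $j(u)$ in $\Omega$ and $U(\rho)\Omega$ are centred Gaussians. Their standard deviations have ratio $r=\sn{u\circ\rho}/\sn u$. If $p_1,p_2$ are their densities, the spectral theorem and the Cauchy--Schwarz inequality give
\[
e^{-\cE(\rho)/48}=|\ip\Omega{U(\rho)\Omega}|\le\int_\RR\sqrt{p_1p_2}=\Big(\frac{2r}{1+r^2}\Big)^{1/2}.
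\]
Hence $r\le2e^{\cE(\rho)/24}$, and (Q1) applies.

(ii) By (i), (Q2) and (Q3), $\tau$ is bounded on $\mathcal F$. So $\sn{a^\pm}$ are bounded, and \eqref{al} gives $\sn{\ell_\rho}\le\sn{a^+}+\sqrt K\sn{a^-}$.

(iii) Write $\rho\in\mathcal F$ as $m\rho_0$ and $\sigma\in\mathcal F'$ as $\sigma_0m'$, where $m,m'$ cover M\"obius maps and $\rho_0,\sigma_0$ fix $0,2\pi/3,4\pi/3$. By (i), (Q2) and (ii), $\sn{\ell_{\rho_0}}$ and $\sn{\ell_{\sigma_0}}$ are bounded. By \eqref{abound}, $\cE(\rho\sigma)=\cE(\rho_0\sigma_0)\le4\sn{\ell_{\rho_0\sigma_0}}^2$, which is bounded by Lemma~\ref{lG}(iii).
\end{proof}

\subsection{Weil--Petersson homeomorphisms}

Let $\rho\in G$, and let $\rho_n\in G^\infty$ converge to $\rho$ in $G$. By Lemma~\ref{lG}(i) and (Q3), $\tau(\rho_n)\to\tau(\rho)$ and the Fourier coefficients of $a_n^+$ converge to those of $a^+$. By \eqref{abound}, $a^+$ has boundary values in $H^{1/2}$ and $a_n^+\to a^+$ weakly. Since $\ell_{\rho_n}$ converges strongly, $M_h(\rho)$ is well defined and $M_h(\rho_n)\to M_h(\rho)$.

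Take $\psi=U(\sigma)|h\rangle$ with $\sigma\in G^\infty$. By \eqref{bott},
\[
\ip{U(\rho_n)\psi}{U(\rho_m)\psi}=\zeta(\rho_n,\rho_m)\,M_h(\sigma^{-1}\rho_n^{-1}\rho_m\sigma),
\]
where the phase $\zeta$ is continuous on $G\times G$ and equals $1$ on the diagonal. The argument of $M_h$ tends to $\id$ in $G$ as $n,m\to\infty$, so the right side tends to $1$. Thus $U(\rho_n)\psi$ is a Cauchy sequence. Such $\psi$ span a dense subspace, so $U(\rho_n)$ converges strongly to an isometry $U(\rho)$. This holds for every approximating sequence. Hence the limit is independent of the sequence, and a diagonal argument shows that it is strongly continuous in $\rho$. Equation \eqref{bott} passes to the limit and shows that $U(\rho)$ is invertible, hence unitary.

Conversely, suppose that $\rho_n\in G^\infty$ converge uniformly to $\rho\in\Homeo$, and that $U(\rho_n)$ does not tend weakly to zero. Then for some $h$ and $\sigma_1,\sigma_2\in G^\infty$, the numbers $|M_h(\sigma_1\rho_n\sigma_2)|$ stay away from zero along a subsequence. By \eqref{mod} and Lemma~\ref{lE}(iii), this subsequence of $\rho_n$ has bounded energy. Lemmas~\ref{lE}(ii) and~\ref{lG}(ii) then give $\rho\in G$. We have proved the following.

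\begin{thm}\label{t1}
The map $U$ extends uniquely to a strongly continuous unitary multiplier representation of $G$, with multiplier \eqref{bott} and matrix elements \eqref{M}, \eqref{P}. If smooth diffeomorphisms $\rho_n$ converge uniformly to a homeomorphism outside $G$, then $U(\rho_n)\to0$ weakly.
\end{thm}

\begin{remark}
An $H^s$ diffeomorphism with $s>3/2$ has $\log\rho'\in H^{s-1}$, and these groups embed continuously in $G$. So the extension results of \cite{CDIT,DIT} hold for all $s>3/2$ and all unitary $(c,h)$.
\end{remark}

One further consequence will be needed. Suppose that $\rho_n\in G^\infty$ converge to $\rho$ only uniformly, with $\sn{\ell_{\rho_n}}$ bounded. Then $\rho\in G$, and $\tau(\rho_n)$ and $P_{v,u}(\rho_n)$ converge to their values at $\rho$ by (Q3). Since $M_h=e^{ih\tau}M_0$ and $0<|M_0|\le1$, equation \eqref{P} gives
\begin{equation}\label{weak}
U(\rho_n)-\frac{M_0(\rho_n)}{M_0(\rho)}\,U(\rho)\longrightarrow0\quad\text{weakly on }\cH .
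\end{equation}

\section{Part 2: Probability distributions for rough sampling functions}\label{s4}

\subsection{Sampling functions in $H^{3/2}$}

If $L_0v=Ev$ and $n>E$, then $L_nv=0$ and $\|L_{-n}v\|^2=(2nE+\frac c{12}(n^3-n))\|v\|^2$. The vectors $L_nv$ are mutually orthogonal. So for $v\neq0$ the series \eqref{Tf} converges on $v$ if and only if $f\in H^{3/2}$. For real $f\in H^{3/2}$ it defines a symmetric operator on the finite energy vectors. We show that this operator is essentially self-adjoint. It suffices to work in one irreducible summand, where the spectral projection $\Pi_E$ of $L_0$ for $[0,E]$ has finite rank.

For a real trigonometric polynomial $g$ and $E\ge1$ we have
\begin{equation}\label{form}
\|\Pi_ET(g)\Pi_E\|\le C\Big[E\sum_{|n|\le E}|\hat g_n|+\Big(E\sum_{|n|\le E}n^2|\hat g_n|^2\Big)^{1/2}\Big],
\end{equation}
with $C$ depending only on $c$. Indeed, modes with $|n|>E$ do not contribute and may be discarded. For $B\ge2\sup|g|$, $B>0$, the QEI \eqref{qei} applied to $B\mp g$ gives
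\[
\pm T(g)\le BL_0+\frac c{12B}\sum n^2|\hat g_n|^2 .
\]
The choice $B=2\sum|\hat g_n|+(E^{-1}\sum n^2|\hat g_n|^2)^{1/2}$ yields \eqref{form}.

We use \eqref{form} twice, now with $E\ge4$ and constants that may depend on $f$. First let $T_E=\Pi_{4E}T(f)\Pi_{4E}$. Then $[L_0,T_E]=i\Pi_{4E}T(f')\Pi_{4E}$, where only finitely many modes of $f'$ enter. Since $\sum_{|n|\le4E}|n\hat f_n|\le C\sqrt{\log E}$ and $\sum_{|n|\le4E}n^4|\hat f_n|^2\le CE$, we get
\[
\|[L_0,T_E]\|\le CE\sqrt{\log E}.
\]
Fix $\chi\in C_0^\infty(\RR)$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\chi_E=\chi(L_0/E)$. Writing $\chi$ as a Fourier integral and using $\|[e^{isL_0},T_E]\|\le|s|\,\|[L_0,T_E]\|$, we obtain
\begin{equation}\label{near}
\|[T_E,\chi_E]\|\le C\sqrt{\log E},\qquad \Pi_E[T_E,\chi_E]\Pi_E=0 .
\end{equation}

Second, let $Y=\sum_{n>2E}y_nL_{-n}$ with $y_n=\hat f_{-n}$, and let $v=\Pi_{2E}v$. Truncate the sum at first. As $Y^*v=0$, the commutation relations give
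\[
\|Yv\|^2=\ip v{T(g)v}+\frac c{12}\sum_{n>2E}(n^3-n)|y_n|^2\|v\|^2,\qquad
\hat g_k=\sum_{\substack{n,m>2E\\ n-m=k}}(n+m)\bar y_ny_m .
\]
The function $g$ is real, and $|\hat g_k|\le CE^{-2}$ by the Cauchy--Schwarz inequality. Hence \eqref{form} gives
\begin{equation}\label{far}
\|Y\Pi_{2E}\|\le C
\end{equation}
uniformly in $E$ and in the truncation, which can then be removed.

Now suppose that $T(f)^*\psi=\pm i\psi$ with $\|\psi\|=1$. The vector $\chi_E\psi$ has finite energy, and
\[
T(f)\chi_E\psi=T_E\chi_E\psi+(1-\Pi_{4E})Y\chi_E\psi .
\]
By \eqref{near} and \eqref{far},
\begin{align*}
\ip\psi{\chi_E\psi}&=|\im\ip\psi{T(f)\chi_E\psi}|\\
&\le C\sqrt{\log E}\,\|(\Pi_{4E}-\Pi_E)\psi\|+C\|(1-\Pi_{4E})\psi\| .
\end{align*}
Put $E=4^k$ and $m_k=\|(\Pi_{4E}-\Pi_E)\psi\|$. Since $\sum m_k^2\le1$ while $\sum1/k$ diverges, $\liminf\sqrt k\,m_k=0$. The right side therefore tends to zero along a subsequence, whereas the left side tends to $1$. This contradiction proves essential self-adjointness. We write $T(f)$ also for the closure.

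It remains to identify $e^{itT(f)}$. The Fourier series shows that $f$ has modulus of continuity $C\delta\sqrt{\log(1/\delta)}$, so it has a unique flow $\rho_t$ by Osgood's criterion. Let smooth real $f_n$ tend to $f$ in $H^{3/2}$. By uniqueness, their flows $\rho^n_t$ converge uniformly to $\rho_t$. Also $T(f_n)\to T(f)$ on a core, so $e^{itT(f_n)}\to e^{itT(f)}$ strongly. The inequality
\[
|\ip\Omega{e^{isT(f_n)}\Omega}|\ge1-|s|\,\|T(f_n)\Omega\|
\]
bounds $\cE(\rho_s^n)$ for small $|s|$, uniformly in $n$. By Lemma~\ref{lE}(i) and the group law, the $\rho_s^n$ are uniformly quasisymmetric for $s$ in any bounded interval. Hence, by (Q1),
\[
\ell_{\rho^n_t}=\int_0^tf_n'\circ\rho_s^n\,\dd s
\]
has bounded seminorm, locally uniformly in $t$. Lemma~\ref{lG} shows that $\rho_t\in G$, and that the integrand converges boundedly in $H^{1/2}$ to $f'\circ\rho_s$. Thus $\ell_t=\int_0^tf'\circ\rho_s\,\dd s$ and $\rho_t^n\to\rho_t$ in $G$. We may now pass to the limit in \eqref{expT} and \eqref{beta}, with this result.

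\begin{thm}\label{t2}
For real $f$, the series $T(f)$ is defined on the finite energy vectors if and only if $f\in H^{3/2}$, and it is then essentially self-adjoint. The flow of $f$ is a continuous path in $G$, and \eqref{expT}, \eqref{beta} hold.
\end{thm}

\begin{remark}
That $H^{3/2}$ vector fields have Weil--Petersson flows was proved by other means in \cite{GR,ST}.
\end{remark}

\subsection{Admissible sampling functions}\label{s42}

Write $\sigma^*g=(g\circ\sigma)/\sigma'$, and call the elements of
\[
\cV=\{\sigma^*g:\ \sigma\in G,\ g\in H^{3/2}\text{ real}\}
\]
\emph{admissible}. They lie in every $L^p$ with $p<\infty$. If $\gamma_t$ is the flow of $g$, we call $\rho_t=\sigma^{-1}\gamma_t\sigma$ the flow of $f=\sigma^*g$.

Choose smooth $\sigma_n\to\sigma$ in $G$ and smooth real $g_n\to g$ in $H^{3/2}$. Then $f_n=\sigma_n^*g_n\to f$ in every such $L^p$. By \eqref{cov}, $U(\sigma_n)^*T(g_n)U(\sigma_n)=T(f_n)-b_n$ for some real $b_n$. Consequently
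\begin{equation}\label{good}
e^{it(T(f_n)-b_n)}\longrightarrow e^{itA}\quad\text{strongly},\qquad A:=U(\sigma)^*T(g)U(\sigma).
\end{equation}

\begin{lemma}\label{lV}
The flow of $f\in\cV$ depends only on $f$. It is the ordinary flow if $f$ is continuous and $\dot x=f(x)$ has unique solutions. It determines $f$ through
\begin{equation}\label{gen}
\rho_1-\id=f\int_0^1\rho_s'\,\dd s\qquad\text{a.e.}
\end{equation}
Every flow with $\rho_t\in G$ for all $t$ is the flow of some $f\in\cV$.
\end{lemma}

\begin{proof}
Let $f=\sigma^*g$ be continuous with unique solutions. A non-constant trajectory $x(t)$ has non-vanishing velocity. So $y=\sigma\circ x$ is locally absolutely continuous and satisfies $\dot y=\sigma'(x)f(x)=g(y)$ a.e., which makes it a trajectory of $g$. On the interior of $\{f=0\}$ we have $g\circ\sigma=0$, and both motions are stationary. Thus $\sigma$ conjugates the two flows on a dense set, hence everywhere. This proves the second assertion. If $\sigma_1^*g_1=\sigma_2^*g_2$, we apply it to $g_1=(\sigma_2\sigma_1^{-1})^*g_2$ and obtain the first.

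For smooth $f$, equation \eqref{gen} follows from $\dot\rho_s=f\circ\rho_s=f\rho_s'$. It extends to $\cV$ by the approximation above and Lemma~\ref{lG}.

For the last assertion we average logarithmic derivatives, a device familiar in one-dimensional dynamics (see e.g.\ \cite{Navas}). The sets $\{t:\sn{\ell_t}\le R\}$ are closed by Lemma~\ref{lG}(ii), and by Baire's theorem one of them contains an interval. By the group law and Lemma~\ref{lG}, $t\mapsto\ell_t$ is therefore locally bounded and weakly continuous in $H^{1/2}$. Fix a real $\eta\in C_0^\infty(\RR)$ of integral one. Choose $\sigma\in G$ with $\ell_\sigma=\int_\RR\eta(s)\ell_s\,\dd s+\text{const}$, and set $\gamma_t=\sigma\rho_t\sigma^{-1}$. By \eqref{chain},
\[
\ell_{\gamma_t}=\Big(\int_\RR\big(\eta(s-t)-\eta(s)\big)\ell_s\,\dd s\Big)\circ\sigma^{-1}.
\]
This is a smooth function of $t$ with values in $H^{1/2}$. Let $\kappa$ be its derivative at $t=0$. The inequality $|e^x-1-x|\le x^2e^{|x|}$ and Lemma~\ref{lG}(i) give $\gamma_t'=1+t\kappa+o(t)$ in $L^1$. So $D_t=\gamma_t-\id$ satisfies
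\[
D_t(\theta)-D_t(0)=t\int_0^\theta\kappa+o(t)
\]
locally uniformly in $\theta$. Integrating the identity $D_{t+s}(0)-D_s(0)=D_t(\gamma_s(0))$ against $\eta(s)$ gives
\[
D_t(0)=\int_\RR\big(\eta(s-t)-\eta(s)\big)D_s(0)\,\dd s-\int_\RR\eta(s)\big(D_t(\gamma_s(0))-D_t(0)\big)\dd s ,
\]
so $D_t(0)$ is also differentiable at $t=0$. Hence $g=\partial_t\gamma_t|_{t=0}$ exists everywhere, is periodic, and has $g'=\kappa\in H^{1/2}$. By the group law, $\gamma_t$ is the flow of $g$. Thus $\rho_t$ is the flow of $\sigma^*g$.
\end{proof}

By Theorem~\ref{t2} and \eqref{bott}, the operator $A$ in \eqref{good} satisfies
\begin{equation}\label{expA}
e^{itA}=e^{-ic\beta(t)/48\pi}\,U(\rho_t)
\end{equation}
for a continuous real function $\beta$ with $\beta(0)=0$. Two unitary groups that agree up to phases have generators differing by a constant. So $f$ determines $A$ up to an additive constant.

To find $\beta$, note that the group law, \eqref{bott} and continuity require
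\[
\beta(s+t)-\beta(s)-\beta(t)=\omega(\ell_{s+t},\ell_t).
\]
Integrate over $0\le s\le1$, and use $\int_0^1(\beta(s+t)-\beta(s))\dd s=\int_0^t(\beta(s+1)-\beta(s))\dd s$. This gives
\begin{equation}\label{beta2}
\beta(t)=t\beta(1)+\int_0^t\omega(\ell_{s+1},\ell_1)\,\dd s-\int_0^1\omega(\ell_{s+t},\ell_t)\,\dd s .
\end{equation}
The number $\beta(1)$ corresponds to the additive constant in $A$. Neither \eqref{beta} nor \eqref{beta2} involves a welding.

\subsection{Arbitrary regularizations}

Let $f$ now be any real Schwartz distribution on the circle. A \emph{regularization} of $f$ is a sequence of smooth real functions $f_n$ converging to $f$ in the sense of distributions. We denote their flows by $\rho_t^n$. The law of a self-adjoint operator $A$ in a unit vector $\Psi$ is written $\nu_{A,\Psi}$.

\begin{lemma}\label{lR}
Suppose that $\{\rho_t^n:n\ge1,\ |t|\le t_0\}$ has bounded energy for some $t_0>0$. Then $f\in\cV$. If $\rho_t$ is its flow, then for each $t$ we have $\rho_t^n\to\rho_t$ uniformly, with $\sn{\ell_{\rho_t^n}}$ bounded.
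\end{lemma}

\begin{proof}
Assume first that $\|f_n\|_{L^1}$ is bounded. A trajectory crosses an interval $I$ of length at most $2\pi$ in time $\int_I|f_n|^{-1}\ge|I|^2/\|f_n\|_{L^1}$. After decreasing $t_0$ we therefore have
\[
\sup|\rho_t^n-\id|\le C\sqrt{|t|}\le1\qquad(|t|\le t_0).
\]
By Lemma~\ref{lE} and (Q2), $\sn{\ell_{\rho_t^n}}$ is bounded for $|t|\le t_0$. By the group law it is bounded for $t$ in any bounded interval. The maps $\rho_t^n(\theta)$ are then locally equicontinuous in $(t,\theta)$, so every subsequence has a further subsequence converging to a flow. This flow lies in $G$ by Lemma~\ref{lG}, and it is the flow of some $\tilde f\in\cV$ by Lemma~\ref{lV}.

Along that subsequence, \eqref{gen} and Lemma~\ref{lG}(ii) show that $f_n\to\tilde f$ in measure. Moreover $|f_n|\le C\int_0^1\dd s/(\rho_s^n)'$ by \eqref{gen} and Jensen's inequality, so $f_n$ is bounded in $L^2$. Hence $f_n\to\tilde f$ in $L^1$, and $\tilde f=f$. As $f$ determines its flow, the whole sequence of flows converges, and $f_n\to f$ in $L^1$.

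Finally, suppose that $\|f_n\|_{L^1}\to\infty$ along a subsequence. Then $f_n/\|f_n\|_{L^1}$ is a regularization of $0$. Its flows are the original ones slowed down, so they satisfy the hypothesis. By what we have just shown, these functions of unit norm tend to zero in $L^1$, which is impossible.
\end{proof}

We first describe all possible limit laws. Suppose that the vacuum laws of $T(f_n)-b_n$ converge weakly to a probability measure. Their characteristic functions $\varphi_n$ then converge locally uniformly, so $|\varphi_n|\ge1/2$ on a fixed interval around $0$. By \eqref{mod}, Lemma~\ref{lR} applies. Let $A$ be the operator associated with $f\in\cV$, and let $\varphi(t)=\ip\Omega{e^{itA}\Omega}$, which never vanishes. From \eqref{weak},
\[
e^{it(T(f_n)-b_n)}\longrightarrow\lambda(t)\,e^{itA}\quad\text{weakly},\qquad \lambda=\lim_n\varphi_n/\varphi .
\]
The function $\lambda$ is continuous with $\lambda(0)=1$, and $\lambda(t)\ip\Psi{e^{itA}\Psi}$ is positive definite for every $\Psi$. Let $\Psi$ run through approximate eigenvectors of $A$ for a spectral value $x$. In the limit we find that $\lambda(t)e^{itx}$ is positive definite, and hence so is $\lambda$. By Bochner's theorem, $\lambda$ is the characteristic function of a probability measure $\mu$. By L\'evy's theorem, the law of $T(f_n)-b_n$ in any state $\Psi$ converges to $\nu_{A,\Psi}*\mu$.

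We next show that much less than convergence already forces $f\in\cV$. Suppose that, for some unit vector $\Psi$ and some $R,\delta>0$, the measure $\nu_{T(f_n),\Psi}$ gives mass at least $\delta$ to an interval $[b_n-R,b_n+R]$ for infinitely many $n$. We pass to subsequences freely. Majorizing the indicator function of the interval by a Gaussian gives
\[
\delta\le\frac{e^{1/2}R}{\sqrt{2\pi}}\int_\RR e^{-R^2t^2/2}\,|\ip\Psi{U(\rho_t^n)\Psi}|\,\dd t .
\]
Approximate $\Psi$ by a finite combination of vectors $U(\sigma)|h\rangle$ and use \eqref{mod}. We find $\sigma_1,\sigma_2\in G^\infty$ for which
\[
\int_\RR e^{-R^2t^2/2}\,e^{-c\cE(\sigma_1\rho_t^n\sigma_2)/48}\,\dd t
\]
stays away from zero. As $\cE\ge0$, there are constants $t_1,C,\epsilon>0$ such that the compact sets
\[
Z_n=\{t\in[-t_1,t_1]:\ \cE(\sigma_1\rho_t^n\sigma_2)\le C\}
\]
have measure at least $\epsilon$. By Lemma~\ref{lE}(iii) and invariance of $\cE$ under inversion, the family $\{\rho_t^n:n\ge1,\ \pm t\in Z_n\}$ has bounded energy.

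To pass from $Z_n$ to a fixed interval we use the Raikov--Macbeath inequality \cite{Macbeath}: non-empty compact subsets of a circle of total measure one obey $|X+X'|\ge\min(1,|X|+|X'|)$. Choose $z_n\in Z_n$ with $|z_n|\ge\epsilon/2$. The image of $Z_n$ in $\RR/z_n\ZZ$ has normalized measure at least $\epsilon/(2t_1+|z_n|)\ge\epsilon/(3t_1)$. For a fixed integer $k\ge3t_1/\epsilon$, its $k$-fold sum is thus the whole circle. So every $t\in[-1,1]$ can be written
\[
t=s_1+\dots+s_k+mz_n,\qquad s_j\in Z_n,\quad m\in\ZZ,\quad |m|\le2(1+kt_1)/\epsilon .
\]
The number of summands is bounded independently of $n$ and $t$. Lemma~\ref{lE}(iii) now bounds $\cE(\rho_t^n)$ for $|t|\le1$, and Lemma~\ref{lR} gives $f\in\cV$.

Together with Section~\ref{s42} and Theorem~\ref{t1}, this proves our main result.

\begin{thm}\label{t3}
Let $f$ be a real Schwartz distribution on the circle.
\begin{itemize}
\item[(a)] Suppose that $f\in\cV$, or equivalently that $f$ generates a flow $\rho_t$ in $G$ in the sense of \eqref{gen}. There is a self-adjoint operator $A$, unique up to an additive constant, such that $e^{itA}$ is proportional to $U(\rho_t)$ for all $t$. In the vacuum and in every highest weight state,
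\begin{equation}\label{main}
\langle h|e^{itA}|h\rangle=\exp\Big(ih\tau_t-\frac{ic}{48\pi}\Big[2\pi\tau_t+\omega(a_t^+,\ell_t)+\beta(t)\Big]\Big).
\end{equation}
Here $\tau_t$ and $a_t^+$ come from the welding along $\rho_t$, and $\beta$ is given by \eqref{beta2}. For a finite energy vector $v$ in the same summand, $\ip v{e^{itA}v}$ is \eqref{main} multiplied by $P_{v,v}(\rho_t)$. If $f\in H^{3/2}$, one may take $A=T(f)$, with $\beta$ given by \eqref{beta}.
\item[(b)] For $f\in\cV$ there are a regularization $f_n$ and constants $b_n$ such that $T(f_n)-b_n\to A$ in the strong resolvent sense. For any regularization and any constants such that the vacuum laws of $T(f_n)-b_n$ converge to a probability measure, there is a probability measure $\mu$, independent of the state, such that the laws in every state $\Psi$ converge to $\nu_{A,\Psi}*\mu$.
\item[(c)] If $f\notin\cV$, then for every regularization, every unit vector $\Psi$ and every $R>0$,
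\[
\lim_{n\to\infty}\ \sup_{b\in\RR}\ \nu_{T(f_n),\Psi}\big([b-R,b+R]\big)=0 .
\]
\end{itemize}
\end{thm}

\begin{remark}
For smooth $f$ and $h=0$, the logarithmic derivative of \eqref{main} is, by \eqref{Mdot}, the Schwarzian integral of \cite[Theorem 1]{FH} written in the variable $\theta$. A sampling function $F(u)$ on the light ray corresponds to $f(\theta)=2F(u)/(1+u^2)$ with $u=\tan(\theta/2)$.
\end{remark}

\subsection{Examples}

\paragraph{Trigonometric sampling.}
For $f=-n^{-1}\sin n\theta$ the welding was solved in \cite{FH}. With $r=\tanh(t/2)$, that solution gives
\[
e^{i\tau_t}=(1-r^2)^{1/n},\qquad a_t^+=-\log(1+re^{in\theta}),\qquad \ell_t=\log(1-r^2)+2\re a_t^+ .
\]
Hence $\omega(a_t^+,\ell_t)=2\pi in\log(1-r^2)$, while $\beta=0$ because $f'\circ\rho_s$ and $\ell_s$ are even. Formula \eqref{main} becomes $(\sech\frac t2)^p$ with $p=\frac c{12}(n-\frac1n)+\frac{2h}n$, in agreement with \cite{FH}.

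It follows that the regularization $f_n=-n^{-3/2}\sin n\theta$ of $f=0$ has vacuum characteristic functions tending to $e^{-ct^2/96}$. So the noise $\mu$ in Theorem~\ref{t3}(b) can be non-trivial.

\paragraph{Positive sampling functions.}
A continuous $f>0$ is admissible if and only if $f\in H^{1/2}$. Indeed, suppose that $f=\sigma^*g$. By Lemma~\ref{lV} the flow has no stationary point, so $g>0$ and $\log f=(\log g)\circ\sigma-\ell_\sigma\in H^{1/2}$. Conversely, if $f\in H^{1/2}$ has harmonic mean $a$, then $\sigma'=a/f$ defines $\sigma\in G$ with $f=\sigma^*a$. In that case $A=aU(\sigma)^*L_0U(\sigma)$, and the vacuum law is carried by an arithmetic progression of step $a$. The threshold lies a full derivative below that of Theorem~\ref{t2}.

\paragraph{Sampling functions with a finite QEI bound.}
Let $f\ge0$ with $\sqrt f\in H^1$. Take smooth real $r_n\to\sqrt f$ in $H^1$ and set $f_n=r_n^2+1/n$. By \eqref{qei} the $T(f_n)$ have a common lower bound. Their vacuum means vanish, so their vacuum laws are tight by Markov's inequality. Theorem~\ref{t3}(c) shows that $f$ is admissible.

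For instance, $f=\max(1-|\theta|,0)^p$ on $[-\pi,\pi]$ is admissible for $p>1$, although its corner at $0$ puts it outside $H^{3/2}$. For $p=1$ it is not admissible: $\ell_t$ then jumps from $0$ to $t$ at $\theta=-1$, which is impossible in $H^{1/2}$ when $t\ne0$. Adding a positive constant makes it admissible again, so $\cV$ is not a linear space.

\section{Conclusions}

Whether an averaged stress tensor has a probability distribution is decided by the flow of its sampling function, and the criterion is the same for all $c>0$ and all states. The flow must consist of Weil--Petersson homeomorphisms. The reason is \eqref{mod}: the modulus of the vacuum characteristic function measures the Loewner energy of the flow.

Our optimality statements concern limits of smooth diffeomorphisms and of smooth averages. We have not shown that a homeomorphism outside $G$ cannot act on the local von Neumann algebras by a unitary obtained in some unrelated way. It would be interesting to know whether $G$ is maximal in that sense as well.

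\appendix
\section{Proof of Lemma~\ref{lG}}

We use the Lebedev--Milin inequality (see e.g.\ \cite{OPS}): for real $u\in H^{1/2}$,
\begin{equation}\label{LM}
\frac1{2\pi}\int e^u\,\dd\theta\le\exp\big(\hat u_0+\tfrac12\sn u^2\big).
\end{equation}

(i) Let $\rho\in G$ with $\sn{\ell_\rho}\le R$. Since $\rho'$ has mean one, \eqref{LM} and Jensen's inequality place the mean of $\ell_\rho$ in $[-R^2/2,0]$. Applying \eqref{LM} to $\pm p\ell_\rho$ gives the $L^p$ bounds.

The seminorm is M\"obius invariant. Hence \eqref{LM} also gives
\[
\int\rho'\,\dd m_z\int(\rho')^{-1}\dd m_z\le e^{R^2}
\]
for the harmonic measure $m_z$ of any point $z$ of the disc. Normalized length on an arc $I$ is at most an absolute constant times a suitable $m_z$. So $\int_I\rho'\int_I(\rho')^{-1}\le Ce^{R^2}|I|^2$. If $I_1$ is either half of $I$, then $|I|^2/4\le\int_{I_1}\rho'\int_I(\rho')^{-1}$ by the Cauchy--Schwarz inequality. Thus $|\rho(I)|\le4Ce^{R^2}|\rho(I_1)|$, and $\rho$ is $K(R)$-quasisymmetric by (Q1).

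This bounds $\sn{u\circ\rho}$ for smooth $u$. A change of variables gives
\[
\int|u\circ\rho|^2\le\Big(\int|u|^4\Big)^{1/2}\Big(\int(\rho')^{-1}\Big)^{1/2},
\]
and $H^{1/2}\subset L^4$. Since $\rho'>0$ a.e., both $\rho$ and $\rho^{-1}$ are absolutely continuous and preserve null sets. The bounds therefore extend to all $u\in H^{1/2}$ by density.

(ii) The $\ell_{\rho_n}$ are bounded in $H^{1/2}$, so any subsequence has a further subsequence converging weakly and a.e.\ to some $\ell$. By the $L^p$ bounds, $e^{\pm\ell_{\rho_n}}\to e^{\pm\ell}$ in each $L^p$. Thus $\rho$ is absolutely continuous with $\rho'=e^\ell$. This identifies $\ell$, so the whole sequence converges. For smooth $u$ we get $u\circ\rho_n\to u\circ\rho$ in $H^1$. The general case follows from density and (i).

(iii) The group property, the stated bounds, and continuity of products and inverses follow from \eqref{chain}, (i) and (ii). For density, mollify $\ell_\rho$, add the constant that gives its exponential mean one, and integrate that exponential starting from $\rho(0)$. \qed

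\end{document}
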